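\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wdiam}{\operatorname{wdiam}}
\newcommand{\Scan}{\textnormal{\textsc{Scan}}}
\newcommand{\Grow}{\textnormal{\textsc{Grow}}}
\newcommand{\Decompose}{\textnormal{\textsc{Decompose}}}
\newcommand{\Solve}{\textnormal{\textsc{Solve}}}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\title{One-Pass Padded Decompositions for Simpler\\
Deterministic Negative-Weight Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Duong's theorem that single-source shortest paths in a directed graph with integer edge weights at least $-W$ can be computed deterministically in time
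\[
 \OO((m+n\log\log n)\log^2 n\log(nW)).
\]
Each recursive call makes one pass of ball growing and one merge. The only external tool is Dijkstra's algorithm with an integer priority queue.
\end{abstract}

\section{Introduction}

Shortest paths from a single source can be computed in near-linear time even when the integer edge weights may be negative. The first such algorithm, due to Bernstein, Nanongkai, and Wulff-Nilsen~\cite{BNWN22}, is randomized. So are the faster algorithms of Bringmann, Cassis, and Fischer~\cite{BCF23} and of Li, Mowry, and Rao~\cite{LMR26}, the last of which takes $\OO((m+n\log\log n)\log n\log\log n\log(nW))$ time.

Haeupler, Jiang, and Saranurak~\cite{HJS26} and, independently, Li~\cite{Li26} removed the randomness by letting recursive subproblems overlap. Li's algorithm takes $\OO((m+n\log\log n)\log^3 n\log(nW))$ time. Duong~\cite{Duo26} saved a factor of $\log n$ with a considerably more elaborate construction. To our knowledge, this is the best deterministic bound, and no other proof of it has appeared. We give a simpler proof of the same bound, on the word RAM.

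\begin{theorem}[Duong]\label{thm:main}
Let $W\ge1$. Given a source in a directed graph with $n$ vertices, $m$ edges, and integer edge weights at least $-W$, a deterministic algorithm finds either a negative-weight cycle or shortest paths from the source in time
\[
 \OO((m+n\log\log n)\log^2 n\log(nW)).
\]
\end{theorem}

\subsection{Techniques}

We keep the framework of Li~\cite{Li26} and the accounting of Duong~\cite{Duo26}. A vertex set of mass $M$, at distance scale $d$, is covered by overlapping children, which are solved recursively. If the overlaps have width $\delta$, merging the solutions costs $\OO(d/\delta)$ runs of Dijkstra's algorithm. With $L=\Theta(\log n)$, we can afford $\OO(L)$ runs for each halving of the mass or of the diameter.

The children come from growing balls. As in Seymour's method~\cite{Sey95}, a small ball makes more progress than a large one, and so may have a narrower and relatively heavier overlap. The difficulty is that a single narrow overlap makes the whole merge expensive. Duong therefore removes large balls before small ones and merges in stages. This requires the centers of the large balls in advance, and they are found by a second recursive decomposition, with a restart whenever a new center appears.

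Our main observation is that the balls need not be sorted. Give a ball the \emph{class} $t\in\{1,2,4,\ldots\}$ if its mass is $M/2^{\Theta(t^2)}$, and give it an overlap of width $\Theta(d/(tL))$. We grow a ball of class $t$ in the graph from which \emph{only the balls of class at most $t$} have been removed. No ball then depends on the balls of larger class, so these can be discarded at any time. Since $\sum_t 1/(2t)=1$, some class $t$ eventually collects mass $M/(2t)$. At that moment we stop and discard all larger classes. The balls of class $t$ make progress $t^2$ per unit of mass, or $\Omega(tM)$ in all. This pays for every remaining overlap, and for a single merge with $\OO(tL)$ runs.

We also simplify the merge. In place of the auxiliary graphs of~\cite{Li26,Duo26}, we keep one label per vertex and run Dijkstra's algorithm on the children one at a time, forward and then backward through the list.

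\subsection{Related work}

\paragraph{Scaling.} The scaling method was developed by Gabow~\cite{Gab85}, Gabow and Tarjan~\cite{GT89}, and Goldberg~\cite{Gol95}. Shifting and clipping the weights comes from~\cite{BNWN22}, and recursing on the weak diameter from~\cite{FHL+25}. We recover negative cycles as in~\cite{Li26,Duo26}.

\paragraph{Ball growing.} Doubly exponential size classes appear in the randomized decompositions of~\cite{BFHL25,LMR26}, and Duong~\cite{Duo26} pairs them with geometrically decreasing widths. Our heavy case is Li's~\cite{Li26}. Li also keeps two residual graphs, one per direction, and retains the balls of whichever first reaches a quota; our nested residual graphs extend that device to size classes. Anand~\cite{Ana26} addresses the $\log\log n$ loss of Seymour's method in approximation algorithms.

\paragraph{Merging.} That a short walk visits padded pieces in a fixed order underlies both the path covers of~\cite{HJS26} and the ordered merge of~\cite{Duo26}. Our sweeps combine the Bellman--Ford/Dijkstra hybrid~\cite{DI17} with Yen's forward and backward passes~\cite{Yen70}. Running Dijkstra's algorithm on a piece, under that piece's own potential and from given labels, is familiar from planar graphs~\cite{KMW10}.

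\subsection{Organization}

Section~\ref{sec:prelim} sets up scaling and the accounting. Section~\ref{sec:merge} gives the merge, Section~\ref{sec:decomp} gives the decomposition, and Section~\ref{sec:sssp} puts the two together.

\section{Framework and preliminaries}\label{sec:prelim}

\subsection{Graphs and potentials}

The input graph is $G=(V,E,w)$, and $G[S]$ is the subgraph induced by $S$. We assume that $n\ge4$ and keep only the lightest of any parallel edges, so $m\le n^2$. Logarithms have base two.

A \emph{potential} is a function $\phi\colon V\to\mathbb Z$. It gives the edge $(u,v)$ the \emph{reduced weight} $w(u,v)+\phi(u)-\phi(v)$, which preserves cycle weights and shortest paths~\cite{Joh77}. The potential is \emph{valid} for $w$ if no reduced weight is negative.

We use one external result. Thorup~\cite{Tho04} gives a deterministic word-RAM priority queue for up to $n$ integer keys, with insertion and decrease-key in $\OO(1)$ time and extraction of the minimum in $\OO(\log\log n)$ time.

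\subsection{Scaling}

Given an integer $a\ge1$ and integer weights at least $-2a$, a \emph{scaling step} finds a negative-weight cycle or a potential whose reduced weights are at least $-a$.

\begin{lemma}[Scaling]\label{lem:scaling}
The problem in Theorem~\ref{thm:main} reduces to $\OO(\log(nW))$ scaling steps and one run of Dijkstra's algorithm.
\end{lemma}
\begin{proof}
Multiply all weights by $n+1$. Perform scaling steps with $a=2^j,2^{j-1},\ldots,1$, where $j=\lceil\log((n+1)W)\rceil$, passing to the reduced weights after each. If no cycle is reported, the final weights are at least $-1$. There is then no negative simple cycle, since it would have at most $n$ edges and weight at most $-(n+1)$. Add $1$ to every weight and run Dijkstra's algorithm. A simple path with $h<n$ edges and original weight $x$ now weighs $(n+1)x+h$, plus a term that depends only on its endpoints. So the paths found are shortest for the original weights.
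\end{proof}

For the rest of the paper we consider one scaling step, so $w\ge-2a$. Put
\[
 c(e)=w(e)+a,\qquad \ell(e)=\max\{c(e),0\}.
\]
It suffices to find a negative $w$-cycle or a potential valid for $c$. An edge with $c(e)\ge0$ has $w(e)\le c(e)=\ell(e)$. An edge with $-a\le c(e)<0$ has $w(e)\le2c(e)$ and $\ell(e)=0$. Hence every walk $P$ satisfies
\begin{equation}\label{eq:weights}
 w(P)\le\ell(P)\qquad\text{and}\qquad w(P)\le2c(P)-\ell(P).
\end{equation}
Lengths and distances always refer to $\ell$. For $s\in S$, the out-ball and the in-ball in $G[S]$ are
\[
 B_S^+(s,r)=\{v\in S:\dist_{G[S]}(s,v)\le r\},\qquad
 B_S^-(s,r)=\{v\in S:\dist_{G[S]}(v,s)\le r\}.
\]
The \emph{weak diameter} $\wdiam(S)=\max_{u,v\in S}\dist_G(u,v)$ is measured in the whole graph.

\subsection{Mass and accounting}

The \emph{mass} of $S\subseteq V$ is $M(S)=\sum_{v\in S}(\deg(v)+\lceil\log\log n\rceil)$, where $\deg(v)$ counts the edges of $G$ entering or leaving $v$. With Thorup's queue, Dijkstra's algorithm settles a set $S$ in $\OO(M(S))$ time. This allows it to inspect every edge of $G$ at a settled vertex, so induced subgraphs can be represented by marking their vertices.

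Let $d_0=2an$. An \emph{instance} is a pair $(X,d)$ with $\emptyset\ne X\subseteq V$ and $a/2\le d\le d_0$. Its \emph{rank} and its \emph{budget} are
\[
 \rho(X,d)=\log\bigl(4M(X)d/a\bigr),\qquad \Psi(X,d)=M(X)\,\rho(X,d).
\]
The budget is Duong's accounting potential~\cite{Duo26}. Set $L=\lceil\rho(V,d_0)\rceil=\OO(\log n)$. Every instance has $1\le\rho(X,d)\le L$ and $M(X)\le2^L$.

\section{Merging by sweeps}\label{sec:merge}

We first describe the covers that we use, and show how valid potentials on their members are combined.

\begin{definition}[Peeling]\label{def:peeling}
Let $U\subseteq X$ and $C\subseteq B\subseteq X$. The pair $(C,B)$, with \emph{core} $C$ and \emph{shell} $B\setminus C$, is \emph{$\delta$-padded in $U$} if one of the following holds.
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item \emph{Outward:} every walk in $G[U]$ of length at most $\delta$ that starts in $C$ lies in $B$.
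\item \emph{Inward:} every walk in $G[U]$ of length at most $\delta$ that ends in $C$ lies in $B$.
\end{itemize}
A \emph{$\delta$-peeling} of $X$ is a sequence $(C_1,B_1),\ldots,(C_k,B_k)$ in which each $(C_i,B_i)$ is $\delta$-padded in the set $U_i=X\setminus(C_1\cup\cdots\cup C_{i-1})$. Its \emph{children} are $Y_i=B_i\cap U_i$ for $i\le k$, and $Y_{k+1}=U_{k+1}$.
\end{definition}

A padded pair stays padded when $U$ or $\delta$ shrinks. The sets $C_i\cap U_i$ and $U_{k+1}$ partition $X$, so the children cover $X$ and
\begin{equation}\label{eq:overlap}
 M(X)\le\sum_iM(Y_i)\le M(X)+D,\qquad\text{where }D=\sum_{i\le k}M(B_i\setminus C_i).
\end{equation}
Empty children are skipped in all algorithms and sums.

\begin{theorem}[Merge]\label{thm:merge}
Let $d\ge\delta>0$. Suppose we are given the children $Y_1,\ldots,Y_{k+1}$ of a $\delta$-peeling of $X$, and a potential $\phi_i$ valid for $c$ on each $G[Y_i]$. In $\OO\bigl((d/\delta)\sum_iM(Y_i)\bigr)$ time we can find a potential valid for $c$ on $G[X]$, or a walk $P$ with $w(P)<-d$.
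\end{theorem}

\subsection{Short walks}

\begin{lemma}[Order of visits]\label{lem:short}
The vertex sequence of a walk in $G[X]$ of length at most $\delta$ can be cut into consecutive, possibly empty, blocks that lie in $Y_1,\ldots,Y_k,Y_{k+1},Y_k,\ldots,Y_1$, in this order.
\end{lemma}
\begin{proof}
We show by downward induction on $i$ that such a walk in $G[U_i]$ can be cut into blocks lying in $Y_i,\ldots,Y_{k+1},\ldots,Y_i$. This is trivial for $i=k+1$. For $i\le k$, a walk that avoids $C_i$ lies in $U_{i+1}$, and induction applies. Suppose the walk meets $C_i$. If $(C_i,B_i)$ is outward, remove the suffix that starts at the first visit to $C_i$. If it is inward, remove the prefix that ends at the last visit to $C_i$. The removed block lies in $B_i\cap U_i=Y_i$. The rest lies in $U_{i+1}$, and induction applies to it.
\end{proof}

\subsection{Sweeps}

Each $v\in X$ has a label $\Phi(v)$, initially $0$. To \emph{relax} an edge $(u,v)$ is to replace $\Phi(v)$ by $\Phi(u)+c(u,v)$ if this is smaller. Each such change creates a record holding the edge and a pointer to the current record of $u$. Thus we can always read off a walk in $G[X]$ that ends at $v$ and has $c$-weight $\Phi(v)$.

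The operation $\Scan(Y_i)$ runs Dijkstra's algorithm with all of $Y_i$ in the queue and with keys $\Phi(v)-\phi_i(v)$. When it settles $u$, it relaxes every edge of $G[X]$ leaving $u$, including those that leave $Y_i$. It takes $\OO(M(Y_i))$ time. Since $\phi_i$ is valid on $G[Y_i]$, the label of a settled vertex does not change again during the scan. So when the scan ends,
\begin{equation}\label{eq:scan}
 \Phi(v)\le\Phi(u)+c(u,v)\qquad\text{for every edge $(u,v)$ of $G[X]$ with $u\in Y_i$.}
\end{equation}
A \emph{sweep} scans $Y_1,\ldots,Y_k,Y_{k+1},Y_k,\ldots,Y_1$ in this order.

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
Perform $q=\lfloor d/\delta\rfloor+1$ sweeps. Say that an operation \emph{propagates} a $u$-to-$v$ walk $P$ in $G[X]$ if the label of $v$ afterwards is at most $c(P)$ plus the label of $u$ beforehand. Labels never increase, so walks without edges are always propagated. If two successive operations propagate two consecutive walks, then together they propagate the concatenation.

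By \eqref{eq:scan}, $\Scan(Y_i)$ propagates every walk whose edges all have their tails in $Y_i$. Apply Lemma~\ref{lem:short} to the sequence of tails of a walk. It shows that one sweep propagates every walk whose length, not counting the last edge, is at most $\delta$. A walk of length at most $d$ splits into at most $q$ such parts: end each part as soon as its length exceeds $\delta$. The labels were initially $0$, so after the $q$ sweeps
\begin{equation}\label{eq:labels}
 \Phi(v)\le c(P)\qquad\text{for every walk $P$ in $G[X]$ that ends at $v$ and has $\ell(P)\le d$.}
\end{equation}

If $\Phi$ is valid for $c$ on $G[X]$, return it. Otherwise some edge $(u,v)$ of $G[X]$ has $\Phi(u)+c(u,v)<\Phi(v)$. Return the walk $P$ obtained by appending this edge to the recorded walk to $u$; reading it costs no more than the sweeps did. Since $c(P)<\Phi(v)\le0$, \eqref{eq:labels} gives $\ell(P)>d$, and then \eqref{eq:weights} gives $w(P)<-d$.
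\end{proof}

\section{Padded decomposition}\label{sec:decomp}

Fix an instance $(X,d)$ with $d\ge a$, and write $M=M(X)$. A \emph{class} is a power of two $t\in\{1,2,4,\ldots\}$. Set
\[
 N=16L,\qquad \delta_t=\frac{d}{64Nt}.
\]

\begin{theorem}[Padded decomposition]\label{thm:decomp}
In $\OO(LM)$ time we can find a class $t$, the children $Y_i$ of a $\delta_t$-peeling of $X$, and parameters $d_i$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item for each child, either $d_i=d$, or $d_i=d/2$ and $\wdiam(Y_i)\le d/2$;
\item $\sum_iM(Y_i)\le2M$;
\item $\sum_i\Psi(Y_i,d_i)\le\Psi(X,d)-tM/4$.
\end{enumerate}
\end{theorem}

\subsection{Accounting for overlaps}

Define the \emph{gain} of a peeling with parameters $d_i\le d$ by
\[
 \Gamma=\sum_iM(Y_i)\bigl(\rho(X,d)-\rho(Y_i,d_i)\bigr)
       =\sum_iM(Y_i)\log\frac{Md}{M(Y_i)\,d_i}.
\]
Every term is nonnegative. By \eqref{eq:overlap} and $\rho(X,d)\le L$,
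\[
 \sum_i\Psi(Y_i,d_i)=\rho(X,d)\sum_iM(Y_i)-\Gamma\le\Psi(X,d)+LD-\Gamma.
\]
Therefore (ii) and (iii) follow from
\begin{equation}\label{eq:goal}
 D\le M\qquad\text{and}\qquad\Gamma-LD\ge tM/4.
\end{equation}

\subsection{Ball growing}

The construction keeps a list of pairs $(C,B)$, each with a class. For every class $t$, let
\[
 R_t=X\setminus\bigcup\{C:(C,B)\text{ is listed with class at most }t\}.
\]
Thus $X\supseteq R_1\supseteq R_2\supseteq R_4\supseteq\cdots$. To test membership, each vertex stores the least class of a core containing it.

The following routine grows both balls around a vertex $s$ that lies in no listed core. Its variable $\mu$ is a lower bound on their masses. As $\mu$ rises the class falls, so the search moves to larger sets $R_t$.

\begin{samepage}
\begin{quote}\small
\textbf{Algorithm 1.} $\Grow(s)$.
\begin{enumerate}[label=\arabic*.]
\item Set $r=0$ and $\mu=1$.
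\item While $\mu\le M/4$:
\begin{enumerate}[label=(\alph*),itemsep=2pt,topsep=2pt]
\item Let $t$ be the largest class with $\mu\le M/4^{t^2}$, and put $\mu'=(1+t^2/N)\mu$.
\item If $M(B_{R_t}^\sigma(s,r+\delta_t))\le\mu'$ for some $\sigma\in\{+,-\}$, return the pair $C=B_{R_t}^\sigma(s,r)$, $B=B_{R_t}^\sigma(s,r+\delta_t)$, with class $t$.
\item Otherwise set $r\leftarrow r+\delta_t$ and $\mu\leftarrow\lfloor\mu'\rfloor+1$.
\end{enumerate}
\item Report that $s$ is \emph{heavy} at radius $r$.
\end{enumerate}
\end{quote}
\end{samepage}

\begin{lemma}[Ball growing]\label{lem:grow}
If $\Grow(s)$ returns a pair $(C,B)$ of class $t$, then it takes $\OO(L\,M(C))$ time, $s\in C\subseteq B\subseteq R_t$, the pair is $\delta_t$-padded in $R_t$, and
\[
 t^2\le L,\qquad M(B)\le M/2^{t^2},\qquad M(B\setminus C)\le(t^2/N)\,M(C).
\]
If it reports that $s$ is heavy at radius $r$, then it takes $\OO(LM)$ time, $r\le3d/16$, and both balls $B_X^\pm(s,r)$ have mass greater than $M/4$.
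\end{lemma}
\begin{proof}
In every iteration $4^{t^2}\le M\le2^L$, so $t^2\le L$ and $\mu'\le2\mu$.

At each test 2(b), both balls $B_{R_t}^\pm(s,r)$ have mass at least $\mu$. This holds at first because they contain $s$. Step 2(c) preserves it because masses are integers. Step 2(a) preserves it because $t$ can only decrease, which enlarges $R_t$. The same argument shows that on leaving the loop both balls $B_X^\pm(s,r)$ have mass at least $\mu>M/4$.

A returned pair is padded by the triangle inequality. It has $M(C)\ge\mu$, so $M(B\setminus C)\le\mu'-\mu\le(t^2/N)M(C)$. Also $M(B)\le2\mu\le2M/4^{t^2}\le M/2^{t^2}$.

To bound the radius, consider the iterations of one class $t$. They have $M/4^{4t^2}<\mu\le M/4^{t^2}$, a range of ratio $2^{6t^2}$. Each multiplies $\mu$ by more than $1+t^2/N\ge2^{t^2/N}$, so there are at most $6N$ of them. Summing over the classes gives $r\le\sum_t6N\delta_t\le3d/16$.

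Each test runs Dijkstra's algorithm from scratch in both directions, ignoring vertices beyond radius $r+\delta_t$. A search is abandoned when the next vertex to be settled would bring the settled mass above $\mu'$, so it costs $\OO(\mu)$. Since $\mu$ grows by a factor of at least $1+1/N$ per iteration, the total cost is $\OO(N)$ times the value of $\mu$ at the last test. That value is at most $M$, and at most $M(C)$ if a pair is returned.
\end{proof}

\subsection{Construction}

Let $Q_t$ be the total mass of the listed cores of class exactly $t$. These cores are disjoint, since each lies in $R_t$ when it is found. Hence $Q_t\le M$.

\begin{samepage}
\begin{quote}\small
\textbf{Algorithm 2.} $\Decompose(X,d)$.
\begin{enumerate}[label=\arabic*.]
\item Start with an empty list.
\item While $tQ_t<M/2$ for every class $t$, choose $s\in X$ in no listed core and run $\Grow(s)$. If $s$ is heavy, return the peeling of Lemma~\ref{lem:heavy}, with $t=1$. Otherwise append the returned pair to the list.
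\item Let $t$ be the class with $tQ_t\ge M/2$. Discard the pairs of class greater than $t$. Return the others in the order in which they were found, and give every child the parameter $d$.
\end{enumerate}
\end{quote}
\end{samepage}

While the loop condition holds, the listed cores have total mass less than $\sum_tM/(2t)=M$, so a vertex $s$ exists. Each appended core contains a new vertex, so the loop ends. Only one $Q_t$ changes at a time, so the class in step~3 is unique.

\begin{lemma}[Light case]\label{lem:light}
The list returned in step~3 is a $\delta_t$-peeling of $X$ that satisfies \eqref{eq:goal}.
\end{lemma}
\begin{proof}
Let $(C_i,B_i)$ be the $i$th retained pair, and let $t'\le t$ be its class. When it was found, the retained cores before it were exactly the listed cores of class at most $t$. So at that moment $U_i=R_t\subseteq R_{t'}$. The pair is $\delta_{t'}$-padded in $R_{t'}$ and $\delta_t\le\delta_{t'}$, so it is $\delta_t$-padded in $U_i$. Thus the list is a $\delta_t$-peeling.

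If $t'=t$, then $B_i\subseteq U_i$, so $Y_i=B_i$ and $M(C_i)\le M(Y_i)\le M/2^{t^2}$. These children alone give $\Gamma\ge t^2Q_t$. Every class $t'<t$ has $t'Q_{t'}<M/2\le tQ_t$. Summing the shell bound of Lemma~\ref{lem:grow} over the retained classes gives
\[
 D\le\sum_{t'\le t}\frac{(t')^2Q_{t'}}{N}\le\frac{tQ_t}{N}\sum_{t'\le t}t'\le\frac{2t^2Q_t}{N}=\frac{t^2Q_t}{8L}.
\]
Since $t^2\le L$ and $Q_t\le M$, we have $D\le M$. Finally, $\Gamma-LD\ge\frac78t^2Q_t\ge\frac7{16}tM$.
\end{proof}

\begin{lemma}[Heavy case]\label{lem:heavy}
If $\Grow(s)$ reports that $s$ is heavy at radius $r$, then in $\OO(M+L)$ time we can find a $\delta_1$-peeling of $X$, with parameters, that satisfies \textup{(i)} and satisfies \eqref{eq:goal} with $t=1$.
\end{lemma}
\begin{proof}
Write $\delta=\delta_1$ and $B^\pm(x)=B_X^\pm(s,x)$. Compute the distances from and to $s$ in $G[X]$. As $x$ ranges over $r,r+\delta,\ldots,r+(N-1)\delta$, the sets $B^\sigma(x+\delta)\setminus B^\sigma(x)$ are disjoint for each fixed $\sigma$. Choose $x$ so that the two sets for $\sigma=+$ and $\sigma=-$ have masses summing to at most $2M/N$, and take
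\[
 (C_1,B_1)=\bigl(X\setminus B^+(x+\delta),\,X\setminus B^+(x)\bigr),\qquad
 (C_2,B_2)=\bigl(X\setminus B^-(x+\delta),\,X\setminus B^-(x)\bigr).
\]
A walk in $G[X]$ of length at most $\delta$ that meets $B^+(x)$ ends in $B^+(x+\delta)$. So the first pair is inward $\delta$-padded in $X$, and symmetrically the second is outward $\delta$-padded in $X$. They form a $\delta$-peeling with $D\le2M/N=M/(8L)$.

By Lemma~\ref{lem:grow}, the children $Y_1$ and $Y_2$ have mass less than $3M/4$; give them the parameter $d$. The last child is $Y_3=B^+(x+\delta)\cap B^-(x+\delta)$. Since $x+\delta\le3d/16+d/64<d/4$, it has weak diameter at most $d/2$; give it the parameter $d/2$. The rank of each child is lower than $\rho(X,d)$ by at least $\log(4/3)>2/5$, and the children cover $X$. Hence $\Gamma-LD\ge2M/5-M/8\ge M/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Lemmas~\ref{lem:light} and~\ref{lem:heavy} give (i)--(iii). The cores found before the last call to $\Grow$ have total mass less than $M$. By Lemma~\ref{lem:grow}, those calls take $\OO(LM)$ time together, and so does the last call. The vertices $s$ are chosen in one pass over $X$. The children are formed in one pass over the sets $B_i$, whose total mass is $\OO(M)$.
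\end{proof}

\section{Shortest paths}\label{sec:sssp}

\begin{theorem}[One scaling step]\label{thm:step}
A negative $w$-cycle, or a potential valid for $c$ on $G$, can be found deterministically in $\OO(M(V)L^2)$ time.
\end{theorem}

\subsection{Algorithm}

A \emph{witness} for an instance $(X,d)$ is a walk $P$ with $w(P)<-d$. The following procedure returns a potential valid for $c$ on $G[X]$, unless it halts the whole recursion with a witness for the current instance. We call it on $(V,d_0)$.

\begin{samepage}
\begin{quote}\small
\textbf{Algorithm 3.} $\Solve(X,d)$.
\begin{enumerate}[label=\arabic*.]
\item Suppose $d<a$. If an edge $e$ of $G[X]$ has $c(e)<0$, halt with the witness $e$, which has $w(e)<-a<-d$. Otherwise return the zero potential.
\item Run $\Decompose(X,d)$, and call $\Solve(Y_i,d_i)$ on each nonempty child.
\item Apply Theorem~\ref{thm:merge} with $\delta=\delta_t$. Return the resulting potential, or halt with the resulting witness.
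\end{enumerate}
\end{quote}
\end{samepage}

\subsection{Correctness}

Children are created only when $d\ge a$, so they are instances. Budgets are positive, and by Theorem~\ref{thm:decomp}(iii) each child's budget is smaller than its parent's by at least $1/4$. Hence the recursion is finite. Every returned potential is valid, by step~1 and Theorem~\ref{thm:merge}.

\begin{lemma}[From a witness to a cycle]\label{lem:witness}
If the recursion halts with a witness $P$, then a negative $w$-cycle can be found in $\OO(|P|+M(V))$ time, where $|P|$ is the number of edges of $P$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:decomp}(i) and induction from the root, every instance $(X,d)$ of the recursion has $d=d_0$ or $\wdiam(X)\le d$. The witness lies in $G[X]$ for the instance at which we halt.

Erasing loops splits any walk, in linear time, into simple cycles and one simple path. If $d=d_0$, apply this to $P$. The path has weight at least $-2a(n-1)>-d_0>w(P)$, so one of the cycles is negative. Otherwise, Dijkstra's algorithm finds a path in $G$ of length at most $d$ from the end of $P$ to its start. By \eqref{eq:weights} its $w$-weight is at most $d$, so it completes $P$ to a closed walk of negative weight. Erasing loops from this walk yields a negative cycle.
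\end{proof}

\subsection{Running time}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
We show by induction that $\Solve(X,d)$ takes time at most $KL\,\Psi(X,d)$, for a large enough constant $K$. A call with $d<a$ takes $\OO(M(X))$ time, and $M(X)\le\Psi(X,d)$. Any other call spends $\OO(L\,M(X))$ time on the decomposition. Since $d/\delta_t=\OO(tL)$, it spends $\OO(tL\,M(X))$ time on the merge, by Theorems~\ref{thm:merge} and~\ref{thm:decomp}(ii). By Theorem~\ref{thm:decomp}(iii), both costs are
\[
 \OO\Bigl(L\Bigl(\Psi(X,d)-\sum_i\Psi(Y_i,d_i)\Bigr)\Bigr).
\]
Adding the cost of the recursive calls proves the claim, and halting early only saves time. At the root, $\Psi(V,d_0)\le M(V)L$. The size of a witness is bounded by the time spent, and Lemma~\ref{lem:witness} is applied at most once.

Every label is nonpositive and is the $c$-weight of a recorded walk with $n^{\OO(1)}$ edges, so it is an integer of magnitude at most $an^{\OO(1)}$. Radii and thresholds are rationals with $\OO(\log n)$-bit denominators. All numbers therefore fit in $\OO(1)$ words.
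\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $M(V)=\OO(m+n\log\log n)$ and $L=\OO(\log n)$. By Theorem~\ref{thm:step}, each of the $\OO(\log(nW))$ scaling steps in Lemma~\ref{lem:scaling} takes $\OO((m+n\log\log n)\log^2n)$ time.
\end{proof}

\end{document}
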